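\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=30mm,vmargin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mn}{\mathbb M_n}
\newcommand{\Mnp}{\mathbb M_n^+}
\newcommand{\Tr}{\operatorname{Tr}}

\title[The strong Aujla--Bourin inequality]
{An elementary proof of the strong Aujla--Bourin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 15A42; Secondary 15A18, 15A45}
\keywords{Unitary orbit, concave function, subadditivity,
eigenvalue inequality}

\begin{document}

\begin{abstract}
Answering a question of Audenaert and Kittaneh, Aouichaoui and Lee
recently showed that positive semidefinite matrices $A,B$ and a concave
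function $f:[0,\infty)\to[0,\infty)$ satisfy
\[
 0\leq f(A+B)-Uf(A)U^*\leq Vf(B)V^*
\]
for suitable unitaries $U,V$. Their argument depends on the solution of
Horn's problem and on Littlewood--Richardson combinatorics. We give a
short, self-contained proof that uses only the min--max principle and
compactness.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Mn$ is the space of complex matrices of order $n$, and
$\Mnp$ consists of those that are positive semidefinite. Hermitian
matrices carry the Loewner order. The eigenvalues of a Hermitian $T$,
listed from largest to smallest with repetitions, form the vector
$\lambda(T)=(\lambda_1(T),\ldots,\lambda_n(T))$. Vectors are compared
entry by entry, and scalar functions act on them in the same way.

We need two standard facts; see~\cite[Chapters~I and~III]{Bhatia}.
The min--max principle and diagonalization give, for Hermitian $S,T$,
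\begin{equation}\label{eq:order}
 \lambda(S)\leq\lambda(T)
 \quad\Longleftrightarrow\quad
 S\leq WTW^*\ \text{ for some unitary }W.
\end{equation}
Since $ZZ^*$ and $Z^*Z$ have the same eigenvalues, we also have
\begin{equation}\label{eq:swap}
 \lambda(KXK)=\lambda(X^{1/2}K^2X^{1/2}),
 \qquad K,X\in\Mnp.
\end{equation}

Let $A,B\in\Mnp$, and let $f:[0,\infty)\to[0,\infty)$ be concave.
Such a function is nondecreasing, so $\lambda(f(T))=f(\lambda(T))$ for
$T\in\Mnp$. Aujla and Bourin~\cite[Theorem~2.1]{AB} found unitaries
$U,V$ with
\begin{equation}\label{eq:AB}
 f(A+B)\leq Uf(A)U^*+Vf(B)V^*.
\end{equation}
Audenaert and Kittaneh~\cite{AK} (Problem~6 of the arXiv version) asked
whether the unitaries can be chosen so that
\begin{equation}\label{eq:double}
 0\leq f(A+B)-Uf(A)U^*\leq Vf(B)V^*.
\end{equation}

The affirmative answer is due to Aouichaoui and
Lee~\cite[Theorem~4.2]{AL}, and theirs is the only earlier proof we know.
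They deduce \eqref{eq:double} from \eqref{eq:AB} through a completion
lemma. For integer spectra, that lemma combines Fulton's theorem on
majorized Hermitian matrices~\cite{Fulton}, a result of Buch on
Littlewood--Richardson coefficients~\cite[footnote~2]{Fulton}, and the
theorems of Klyachko~\cite{Klyachko} and Knutson and Tao~\cite{KT}.
Real spectra are then reached by rational approximation in a polyhedral
cone.

We prove \eqref{eq:double} in the same generality without these tools.
When the two sides of \eqref{eq:AB} have nearly the same trace, the
required matrices can be found by minimizing a trace over a compact set.
This covers functions close to the identity. We then move along the
segment from the identity to $f$, and observe that each function on the
segment is obtained from a slightly earlier one by composing with a
concave function close to the identity.

Section~\ref{sec:AB} recalls why \eqref{eq:AB} holds, so that the paper
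can be read on its own. The new argument occupies
Section~\ref{sec:completion}, which contains the minimization, and
Section~\ref{sec:double}, which proves \eqref{eq:double}.

\section{The Aujla--Bourin inequality}\label{sec:AB}

The following case of \eqref{eq:AB} is all that we use. Both the
statement and the splitting in its proof come from Aujla and
Bourin~\cite{AB}; see also the survey~\cite{BL}.

\begin{lemma}\label{lem:AB}
Let $g:[0,\infty)\to[0,\infty)$ be continuous and concave, with
$g(0)=0$. For $X,Y\in\Mnp$, there are unitaries $U,V$ such that
\[
 g(X+Y)\leq Ug(X)U^*+Vg(Y)V^*.
\]
\end{lemma}

\begin{proof}
Put $C=X+Y$, let $C^\dagger$ be its Moore--Penrose inverse, and set
$K=(g(C)C^\dagger)^{1/2}$. Then
\[
 g(C)=KCK=KXK+KYK.
\]
By \eqref{eq:order} and symmetry, it suffices to show that
$\lambda(KXK)\leq g(\lambda(X))$.

Let $p+qx$ be an affine majorant of $g$ on $[0,\infty)$. Then
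$p,q\geq0$ and $K^2\leq pC^\dagger+qI$. Since $X\leq C$, we have
$(C^\dagger)^{1/2}X(C^\dagger)^{1/2}\leq I$, and so
$X^{1/2}C^\dagger X^{1/2}\leq I$ by \eqref{eq:swap}. Hence
\[
 \lambda_j(KXK)=\lambda_j(X^{1/2}K^2X^{1/2})
 \leq\lambda_j(pI+qX)=p+q\lambda_j(X).
\]
The claim follows because $g$ is the infimum of its affine majorants.
\end{proof}

\section{Completion with a small trace defect}\label{sec:completion}

The next lemma turns an inequality $F\leq P+Q$ into an equality of
spectra, keeping the eigenvalues of $P$ and increasing none of those of
$Q$. The step used in its proof is a congruence followed by a correction
of the spectrum. Steps of this kind are familiar from operator
scaling~\cite{Gurvits,Franks}, though we need no result from that theory.

\begin{lemma}\label{lem:completion}
Let $F,P,Q\in\Mnp$ satisfy $F\leq P+Q$, and put $\delta=\Tr(P+Q-F)$.
Assume that
\begin{equation}\label{eq:gap}
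 \lambda_i(P)-\lambda_j(F)\notin(0,\delta],
 \qquad 1\leq i,j\leq n.
\end{equation}
Then there are $X,Y\in\Mnp$ with
\[
 \lambda(X)=\lambda(P),\qquad
 \lambda(Y)\leq\lambda(Q),\qquad
 \lambda(X+Y)=\lambda(F).
\]
\end{lemma}

\begin{proof}
Call a pair $X,Y\in\Mnp$ admissible if
\[
 \lambda(X)=\lambda(P),\qquad
 \lambda(Y)\leq\lambda(Q),\qquad
 \lambda(X+Y)\geq\lambda(F).
\]
The admissible pairs form a compact set containing $(P,Q)$. Choose one
for which $\Tr Y$ is smallest, and put $S=X+Y$. Suppose, for a
contradiction, that $\lambda_j(S)>\lambda_j(F)$ for some $j$.

Let $v$ be a unit eigenvector of $S$ for $\lambda_j(S)$, and set
\[
 \theta=\bigl(\lambda_j(F)/\lambda_j(S)\bigr)^{1/2}\in[0,1),
 \qquad K=I-(1-\theta)vv^*.
\]
Passing from $S$ to $KSK$ replaces the eigenvalue $\lambda_j(S)$ by
$\lambda_j(F)$ and leaves the others unchanged. Thus
$\lambda(KSK)\geq\lambda(F)$. Since $K^2\leq I$, \eqref{eq:swap} gives
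$\lambda(KYK)\leq\lambda(Y)$ and $\lambda(KXK)\leq\lambda(X)$.
By \eqref{eq:order}, $KXK\leq WXW^*$ for some unitary $W$. Then
$WXW^*+KYK\geq KSK$, so the pair $(WXW^*,KYK)$ is admissible. As
\[
 \Tr KYK=\Tr Y-(1-\theta^2)\,v^*Yv,
\]
minimality forces $v^*Yv=0$, that is, $Yv=0$.

It follows that $Xv=Sv=\lambda_j(S)v$. Therefore
$\lambda_j(S)=\lambda_i(P)$ for some $i$, and
\[
 0<\lambda_i(P)-\lambda_j(F)
 \leq\sum_{k=1}^n\bigl(\lambda_k(S)-\lambda_k(F)\bigr)
 =\Tr(X+Y-F)\leq\delta.
\]
This contradicts \eqref{eq:gap}.
\end{proof}

\begin{remark}
Condition \eqref{eq:gap} implies $\lambda(P)\leq\lambda(F)$, because
\[
 \lambda_i(P)-\lambda_i(F)\leq\lambda_i(P+Q)-\lambda_i(F)\leq\delta.
\]
So Lemma~\ref{lem:completion} is a special case of the completion
lemma~\cite[Lemma~4.1]{AL}, where $\lambda(P)\leq\lambda(F)$ is assumed
in place of \eqref{eq:gap}. We neither use nor reprove that more general
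statement.
\end{remark}

\section{The double inequality for concave functions}\label{sec:double}

The trace defect in \eqref{eq:AB} may be too large for \eqref{eq:gap} to
hold. We avoid this by the classical method of continuity.

\begin{theorem}[Aouichaoui--Lee]\label{thm:double}
For all $A,B\in\Mnp$ and every concave function
$f:[0,\infty)\to[0,\infty)$, there are unitaries $U,V\in\Mn$ with
\[
 0\leq f(A+B)-Uf(A)U^*\leq Vf(B)V^*.
\]
\end{theorem}

\begin{proof}
We may assume that $f$ is continuous and $f(0)=0$. Indeed, replace
$f(x)$ by $\min\{f(x)-f(0),Mx\}$, with $M$ so large that this function
equals $f-f(0)$ on the spectra of $A$, $B$ and $A+B$. The middle term of
the inequality is unchanged, and the right-hand term does not increase.

Write $\alpha=\lambda(A)$, $\beta=\lambda(B)$, $\gamma=\lambda(A+B)$,
and
\[
 f_t(x)=(1-t)x+tf(x),\qquad 0\leq t\leq1.
\]
Consider the set of those $t\in[0,1]$ for which there are $X,Y\in\Mnp$
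with
\begin{equation}\label{eq:pair}
 \lambda(X)=f_t(\alpha),\qquad
 \lambda(Y)\leq f_t(\beta),\qquad
 \lambda(X+Y)=f_t(\gamma).
\end{equation}
It contains $0$, as the pair $(A,B)$ shows. It is closed, because the
pairs in question are uniformly bounded and eigenvalues are continuous.
Let $t$ be its largest element, and fix $X,Y$ as in \eqref{eq:pair}.
We claim that $t=1$.

Suppose that $t<1$. Then $f_t$ is an increasing concave bijection of
$[0,\infty)$, so its inverse is convex. For $t<s\leq1$, put
\[
 g_s=f_s\circ f_t^{-1}.
\]
This function is continuous and nondecreasing, and $g_s(0)=0$. It is also
concave. For $t=0$ this is clear, and for $t>0$ the identity
$tf_s(x)=sf_t(x)-(s-t)x$ gives
\[
 t\,g_s(x)=sx-(s-t)f_t^{-1}(x).
\]
By Lemma~\ref{lem:AB}, there are unitary conjugates $P_s$ of $g_s(X)$
and $Q_s$ of $g_s(Y)$ such that
\[
 F_s:=g_s(X+Y)\leq P_s+Q_s.
\]

As $s\downarrow t$, we have $g_s(x)\to x$ for every $x\geq0$. Hence
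\[
 \Tr(P_s+Q_s-F_s)=\Tr g_s(X)+\Tr g_s(Y)-\Tr g_s(X+Y)
 \longrightarrow0.
\]
On the other hand, each of the $n^2$ differences
\[
 \lambda_i(P_s)-\lambda_j(F_s)
 =g_s\bigl(\lambda_i(X)\bigr)-g_s\bigl(\lambda_j(X+Y)\bigr)
\]
is nonpositive for all $s$ if $\lambda_i(X)\leq\lambda_j(X+Y)$, and has
a positive limit otherwise. So $F_s,P_s,Q_s$ satisfy \eqref{eq:gap} when
$s$ is close enough to $t$. Since $g_s\circ f_t=f_s$ and $g_s$ is
nondecreasing, \eqref{eq:pair} gives
\[
 \lambda(P_s)=f_s(\alpha),\qquad
 \lambda(Q_s)\leq f_s(\beta),\qquad
 \lambda(F_s)=f_s(\gamma).
\]
Lemma~\ref{lem:completion} therefore provides a pair satisfying
\eqref{eq:pair} with $s$ in place of $t$. This contradicts the
maximality of $t$.

Thus $t=1$ and $f_t=f$. After conjugating $X$ and $Y$ by a common
unitary, we have $X+Y=f(A+B)$. By \eqref{eq:pair} and \eqref{eq:order},
there are unitaries $U,V$ with $X=Uf(A)U^*$ and $Y\leq Vf(B)V^*$. Since
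$f(A+B)-Uf(A)U^*=Y\geq0$, the theorem follows.
\end{proof}

\begin{remark}
Every step remains valid over the real field. If $A$ and $B$ are real,
the proof therefore yields real orthogonal matrices $U$ and $V$.
\end{remark}

\end{document}
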